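# Truthful Forecasting Competitions with Logarithmically Many Events

Claude

*Autonomous unpublished manuscript*

## Abstract

A forecasting competition awards one prize to one of $n$ forecasters. Without incentive constraints, $\Theta(\epsilon^{-2}\log n)$ events are needed to select a forecaster whose accuracy is within $\epsilon$ of the best. The best bound we know of for an exactly truthful mechanism is $O(\epsilon^{-2}n\log n)$. We close this gap. Using a market maker who sells shares of the prize at constant logarithmic utility, we construct a strictly truthful mechanism that needs $O(\epsilon^{-2}\log n)$ events at any fixed confidence level. We also settle the version in which a forecaster may believe that her rivals' reports carry information about the outcomes. There the answer is $\Theta(\epsilon^{-2}\log^2 n)$: we give a mechanism and a matching lower bound.

## 1 Introduction

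A forecasting competition collects probability estimates on a list of events and rewards the contestant who appears most accurate. For example, an agency may pose a few hundred questions in order to hire one analyst. It wants honest estimates, and it wants to hire well.

Giving the prize to the highest scorer does not produce honest estimates. A contestant who cares only about finishing first can gain by exaggerating [Lichtendahl and Winkler, 2007]. Witkowski et al. [2018, 2023] repair the incentives with the *event lotteries* mechanism, ELF, but the repair is expensive. Frongillo et al. [2021] show that ELF finds a nearly best forecaster with $O(\epsilon^{-2}n\log n)$ events, and that it needs $\Omega(n\log n)$. They also show that multiplicative weights needs only the statistically optimal $O(\epsilon^{-2}\log n)$ events, but it is only approximately truthful. This leaves open whether an exactly truthful mechanism can be statistically optimal. We know of no earlier one that uses even $o(n)$ events. The exactly truthful online algorithms of Komiyama et al. [2025] also have guarantees polynomial in $n$.

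We approach the question through the *utility-based market makers* of Chen and Pennock [2007]. Such a market maker accepts the trades that hold his utility constant, and a suitable utility function bounds his loss. Moreover, a risk-neutral trader's best trade against him defines a proper scoring rule. We let the market maker's capital be the prize itself. Bounded loss then says that the winning probabilities he sells add up to at most one.

In Section 3, we build this market and show that it finds a good forecaster when good forecasters are plentiful. In Section 4, we handle the case where they are scarce, by racing each forecaster against an aggregate of her rivals. In Section 5, we combine the two into a strictly truthful mechanism that fails with probability at most $\delta$ and uses $O(\epsilon^{-2}(\log n+\log^4(1/\delta)))$ events. Without the market, the mechanism meets the stronger incentive requirement of Witkowski et al. [2023] and uses $O(\epsilon^{-2}\log^2 n)$ events for fixed $\delta$. In Section 6, we prove that the second logarithm is unavoidable under that requirement. Section 7 concludes.

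## 2 Background

There are $n\ge2$ forecasters and $m$ binary events with outcomes $y\in\{0,1\}^m$. We write $y\sim p$ if the $y_t$ are independent with means $p_t$. Forecaster $i$ reports $r_i\in[0,1]^m$. A *mechanism* is a Borel map from reports and outcomes to a distribution over forecasters, so it always names a winner.

**Definition 1.** *A mechanism is* truthful *if, for all $i$, all $p$ and all fixed reports of the others, the report $r_i=p$ maximizes the probability that $i$ wins when $y\sim p$.*

**Definition 2.** *Fix $i$ and let $\omega_t=(y_t,(r_{jt})_{j\ne i})$. A mechanism is* strongly truthful *if, for all $i$ and all independent random $\omega_1,\dots,\omega_m$, the report $r_{it}=\Pr(y_t=1)$ maximizes the probability that $i$ wins.*

Either property is *strict* if the maximizer is unique. Definition 1 is the dominant-strategy notion used by Frongillo et al. [2021]. Definition 2 implies it, and is called incentive compatibility under belief independence by Witkowski et al. [2023]. ELF, in its version for independent events, satisfies both.

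Suppose that in fact $y\sim\theta$. The *accuracy* of forecaster $i$ is $1-\frac1m\sum_t(r_{it}-\theta_t)^2$. A mechanism is *$(\epsilon,\delta)$-accurate* if, for all reports and all $\theta\in[0,1]^m$, the winner's accuracy is within $\epsilon$ of the best with probability at least $1-\delta$.

We use the quadratic score $s(r,y)=1-(r-y)^2\in[0,1]$. For a set $B$ of events, $s_i(B)$ is the average of $s(r_{it},y_t)$ over $t\in B$. Let $\mu_i$ be the expected average score of $i$ over all events. It differs from her accuracy by a term that does not depend on $i$.

Two standard inequalities are used throughout. An average of $b$ values in $[0,1]$, either independent or sampled without replacement, satisfies [Hoeffding, 1963]

$$\Pr(|\text{average}-\text{mean}|>z)\le2e^{-2bz^2}.\tag{1}$$

If $B$ is a uniformly random subset of size $b$, and exchanging one element of $B$ changes $f(B)$ by at most $c$, then Azuma's inequality gives

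$$\Pr(|f(B)-\mathbb Ef(B)|>z)\le2e^{-z^2/(2bc^2)}.\tag{2}$$

## 3 A Market Maker for the Prize

### 3.1 Parameters

In Sections 3 to 5, fix $\epsilon,\delta\in(0,1/2]$ and put

$$x=\epsilon/44,\qquad\beta=\delta/11,\qquad L=\lceil2x^{-2}\ln(24n/\beta)\rceil.$$

Our mechanisms end with a final among at most three forecasters. Forecaster 1 is always a finalist, and the others compete for nomination. Let $\mu^*=\max_{j\ge2}\mu_j$. We call $j\ge2$ a *leader* if $\mu_j=\mu^*$ and a *contender* if $\mu_j\ge\mu^*-17x$.

### 3.2 Trading at Constant Utility

The market uses a block $E_1$ of $L$ events and two disjoint subsets of $\{2,\dots,n\}$: a *sample* $\mathcal S$ and a set of *traders* $\mathcal Q$. As in random sampling auctions [Goldberg et al., 2001], the sample serves only to set the opening price. If it is empty, the market nominates nobody.

Let $\eta=x/2$ and $\Lambda=\eta L$. A *position* $q\in[0,1]^{E_1}$ yields

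$$X(q,y)=\exp\Big(\eta\sum_{t\in E_1}s(q_t,y_t)\Big)$$

tokens in outcome $y$. In each outcome, the market maker holds a share $W$ of the nomination and a reserve of $Z$ tokens. He starts with $W=1$ and

$$Z_0(y)=e^{-21\Lambda x}\sum_{j\in\mathcal S}X(r_j,y).$$

He keeps his logarithmic utility $\frac12\ln W+\frac12\ln Z$ constant, so $W=Z_0/Z$ at all times.

Traders arrive in order of index. A trader who finds reserve $Z(y)$ and deposits the tokens of position $q$ receives the share

$$\frac{Z_0(y)}{Z(y)}-\frac{Z_0(y)}{Z(y)+X(q,y)}.\tag{3}$$

The mechanism trades on her behalf. It chooses the lexicographically first position $q_i$ that maximizes the expectation of (3) under $y\sim r_i$. Once $y$ is known, each trader is nominated with probability equal to her share. Since $W$ stays positive, the shares sum to less than one. With the remaining probability, nobody is nominated.

The functions $Z_0$ and $Z$ that trader $i$ faces do not depend on her report. Hence, if she believes $y\sim p$, reporting $p$ maximizes her expected share. This is the passage from a market maker to a scoring rule in Chen and Pennock [2007], applied to a restricted menu of trades.

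### 3.3 Who Buys the Prize

The chosen position need not equal the report, but the market is liquid enough to keep the two close. The proof follows the approximate truthfulness argument of Frongillo et al. [2021].

**Lemma 1.** *Every trader $i$ has $|q_{it}-r_{it}|\le\eta$ for all $t\in E_1$.*

*Proof.* The derivative of (3) in $q_t$ is $2\eta(y_t-q_t)J(y)$, where $J=Z_0X/(Z+X)^2$. Flipping $y_t$ changes the logarithm of any positive combination of token yields by at most $\eta$. So it changes $\ln J$ by at most $4\eta$.

At $q=q_i$, let $J_1$ and $J_0$ be the expectations of $J$ with $y_t$ set to 1 and to 0. The expected derivative is a positive multiple of $\tilde r-q_{it}$, where

$$\tilde r=\frac{r_{it}J_1}{r_{it}J_1+(1-r_{it})J_0}\in[0,1].$$

Optimality on $[0,1]$ therefore forces $q_{it}=\tilde r$. Finally, $|\ln(J_1/J_0)|\le4\eta$ and the logistic function has slope at most $1/4$, so $|\tilde r-r_{it}|\le\eta$. ∎

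**Lemma 2.** *Suppose that $|s_j(E_1)-\mu_j|\le x$ for all $j$, and that $\mathcal S$ and $\mathcal Q$ each contain a contender. Then, with probability at least $1-2\beta$, the market nominates some $i$ with $\mu_i\ge\mu^*-42x$.*

*Proof.* The hypotheses give

$$e^{\Lambda(\mu^*-39x)}\le Z_0\le ne^{\Lambda(\mu^*-20x)}.$$

The score is 2-Lipschitz in the report. By Lemma 1, trader $i$'s deposit $X_i$ therefore lies between $e^{\Lambda(\mu_i-2x)}$ and $e^{\Lambda(\mu_i+2x)}$. Note also that $ne^{-\Lambda x}=ne^{-Lx^2/2}\le\beta$.

A contender deposits at least $e^{\Lambda(\mu^*-19x)}$, so the unsold share is at most $\beta$. A trader with $\mu_i<\mu^*-42x$ receives at most $X_i/Z_0\le e^{-\Lambda x}$. Together such traders receive at most $\beta$. ∎

## 4 Racing Against the Field

If contenders are scarce, the sample may miss them all and the market may open too cheaply. This section gives a second nomination procedure for that case.

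### 4.1 Separating a Forecaster from Her Rivals

Given the reports and outcomes, draw independent *bits* $\sigma_{it}\in\{0,1\}$ with means $s(r_{it},y_t)$. Let $\sigma_i(B)$ be the average of $i$'s bits on $B$.

**Lemma 3.** *Fix $i$ and a set $A$ of events. Let $\phi$ be a bounded function that is nondecreasing in $i$'s bits on $A$. Suppose its only other arguments are the outcomes, the rivals' reports and the rivals' bits on events outside $A$. Then, under any belief as in Definition 2, truthful reporting maximizes $\mathbb E\phi$.*

*Proof.* Her bits on $A$ are independent of one another and of the other arguments. The law of the other arguments does not depend on her report. With $p_t=\Pr(y_t=1)$, her bit on event $t$ has mean $1-p_t(1-p_t)-(r_{it}-p_t)^2$, which is largest at $r_{it}=p_t$. ∎

The conclusion extends to mixtures of such functions, provided the mixing weights do not depend on the data. We will give each forecaster her own mixture. The difficulty is to make these mixtures sum to almost exactly one.

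### 4.2 The Race

Let $N\ge1$ be a parameter, and put

$$k=\lceil100\ln(1/\beta)\rceil,\qquad\lambda=x^{-1}\ln(N/\beta),\qquad b=\lceil8k\lambda^2+L/k\rceil.$$

The race uses a block $E_2$ of $(k+1)b$ events. Regard all bits as fixed for the rest of this section. For a set $F$ of forecasters, define

$$w_j(B)=e^{\lambda\sigma_j(B)},\qquad w_F(B)=\sum_{j\in F}w_j(B).$$

Thus $\lambda^{-1}\ln w_F(B)$ is the cost function of the exponential utility market maker, evaluated at the scores of $F$.

A *race* between $i$ and a *field* $F\not\ni i$ runs as follows. Partition $E_2$ uniformly at random into sets $B_0,\dots,B_k$ of size $b$. Draw independent uniform $U_1,\dots,U_k\in(0,1)$, and set $k+1$ clocks:

- If $h\ge1$ and $U_h\le1/2$, clock $h$ belongs to $i$ and rings at time $U_h/w_i(B_h)$.
- If $h\ge1$ and $U_h>1/2$, clock $h$ belongs to the field and rings at time $(1-U_h)/w_F(B_h)$.
- Clock 0 belongs to the field and rings at time $1/(2w_F(B_0))$.

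The clocks of an empty field never ring. Let $\rho(i,F)$ be the probability that a clock of $i$ rings strictly before every clock of the field. It is nonincreasing in $F$.

**Lemma 4.** *For every nonempty set $T$ of forecasters,*

$$\sum_{i\in T}\rho(i,T\setminus\{i\})\le1+\beta.$$

*If $|T|\le N$ and $T^*=\{i\in T:\sigma_i(E_2)\ge\max_{j\in T}\sigma_j(E_2)-3x\}$, then*

$$\sum_{i\in T^*}\rho(i,T\setminus\{i\})\ge1-3\beta.$$

*Proof.* Condition on the partition and let $Y_h=w_T(B_h)$ for $0\le h\le k$. Define

$$\tau=\frac1{2\max_hY_h},\qquad R=\frac{\max_hY_h}{\min_hY_h},\qquad P=\prod_{h=1}^k(1-\tau Y_h)\le e^{-k/(2R)}.$$

*Early wins.* Clock 0 does not ring before $\tau$. For $z\le\tau$, clock $h\ge1$ rings by time $z$ with probability $zY_h$, whichever $i\in T$ is racing. It rings for $i$ by that time with probability $zw_i(B_h)$. So $i$ wins by time $\tau$ with probability

$$e_i=\sum_{g=1}^k\int_0^\tau w_i(B_g)\prod_{1\le h\le k,\ h\ne g}(1-zY_h)\,dz.\tag{4}$$

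Summed over $i$, the integrand is $-\frac{d}{dz}\prod_{h=1}^k(1-zY_h)$. Hence $\sum_{i\in T}e_i=1-P$.

*Late wins.* Each $i$ wins after $\tau$ with probability at most $P$. All but at most one $i$ have $w_i(B_0)\le Y_0/2$, and for them clock 0 rings by time $1/Y_0$. For such an $i$, a late win with clock $g$ requires two independent events:

- Clock $g$ rings for $i$ by time $1/Y_0$. This has probability at most $w_i(B_g)/Y_0$.
- No other clock among $1,\dots,k$ rings by $\tau$. This has probability $P/(1-\tau Y_g)\le2P$.

The late winning probabilities therefore sum to at most $P(1+2kR)\le3kRe^{-k/(2R)}$.

*Averaging over partitions.* Exchanging one event changes $\ln w_T(B)$ by at most $\lambda/b$. Inequality (2) and $b\ge8k\lambda^2$ give $\Pr(\ln R>z)\le2(k+1)e^{-kz^2}$. Splitting at $R=e$, we obtain

$$\mathbb E\big[3kRe^{-k/(2R)}\big]\le3ek\,e^{-k/(2e)}+6k(k+1)\sum_{j\ge1}e^{j+1-kj^2}\le e^{-k/10}\le\beta,$$

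where the middle inequality holds because $k\ge100$. This proves the first claim. It also shows that $\mathbb EP\le\beta$.

For the second claim, (1) shows that $|\sigma_j(B_h)-\sigma_j(E_2)|\le x$ for all $j\in T$ and $1\le h\le k$, except with probability

$$2Nke^{-2bx^2}\le2Nk(\beta/N)^{16k}\le\beta.$$

When these bounds hold, $w_{T\setminus T^*}(B_h)\le Ne^{-\lambda x}Y_h=\beta Y_h$ for each $h\ge1$. Then (4) gives $\sum_{i\in T\setminus T^*}e_i\le\beta$. Hence $\mathbb E\sum_{i\in T^*}e_i\ge1-\mathbb EP-2\beta\ge1-3\beta$. ∎

### 4.3 Screening

The length of the race grows with $\log^2N$. A screening step lets $N$ count only the contenders.

Let $\mathcal H\subseteq\{2,\dots,n\}$ be the set of *racers*, and let $E_3$ be a further block of $2L$ events. For $i\in\mathcal H$, let $c_i$ be the success probability of the following experiment, with the bits still fixed.

1. Split $E_3$ uniformly into halves $A$ and $A'$. Put $v_i=\sigma_i(A)$, and $v_j=\sigma_j(A')$ for the other racers.
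2. Compute the gaps $\hat g_j=\max_{l\in\mathcal H}v_l-v_j$. Fail if $\hat g_i>9x$.
3. Race $i$ against $F=\{j\in\mathcal H\setminus\{i\}:\hat g_j\le13x\}$, and succeed if she wins.

The procedure nominates $i$ with probability $c_i/(1+3\beta)$, and nobody with the remaining probability.

**Lemma 5.** *For all values of the bits, $\sum_ic_i\le1+2\beta$, so the procedure is well defined. Suppose further that $\mathcal H$ contains a leader, that there are at most $N$ contenders, and that $\sigma_j(E_2)$ and $\sigma_j(E_3)$ are within $x$ of $\mu_j$ for all $j$. Then, with probability at least $1-7\beta$, the procedure nominates some $i$ with $\mu_i\ge\mu^*-5x$.*

*Proof.* We may assume $\mathcal H$ is nonempty. Put $g_j=\max_{l\in\mathcal H}\sigma_l(E_3)-\sigma_j(E_3)$ and $T_a=\{j\in\mathcal H:g_j\le ax\}$.

Call a split *even* if every racer's averages on both halves are within $x$ of her average on $E_3$. By (1), a split is uneven with probability at most $4ne^{-2Lx^2}\le\beta/n$. On an even split, $|\hat g_j-g_j|\le2x$ for all $j$.

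If $i$ passes step 2 on an even split, then $i\in T_{11}$ and $F\supseteq T_{11}\setminus\{i\}$. Therefore

$$c_i\le\mathbf 1[i\in T_{11}]\,\rho(i,T_{11}\setminus\{i\})+\beta/n.$$

Lemma 4 now gives the first claim.

Under the further hypotheses, $T=T_{15}$ contains the leader and consists of contenders, so $|T|\le N$. Every $i\in T^*$ has $\mu_i\ge\mu^*-5x$, and hence $g_i\le7x$. On an even split she passes step 2 and faces a field contained in $T\setminus\{i\}$. By Lemma 4, a member of $T^*$ is nominated with probability at least $(1-\beta)(1-3\beta)/(1+3\beta)\ge1-7\beta$. ∎

## 5 The Mechanisms

### 5.1 Construction

Assume $m\ge6L+(k+1)b$. We define two mechanisms, which differ only in how they assign roles to forecasters $2,\dots,n$.

- The *market mechanism* takes $N=\lceil\beta^{-2}\rceil$. Independently, it puts each forecaster in $\mathcal S$ with probability $\beta$, in $\mathcal Q$ with probability $\beta$, and in $\mathcal H$ otherwise.
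- The *race mechanism* takes $N=n$ and puts all of them in $\mathcal H$.

Both then proceed as follows.

1. Choose disjoint blocks $E_1,\dots,E_6$ uniformly at random. The first three have the sizes given above, and the last three have size $L$.
2. Draw the nominations of Sections 3 and 4, using independent randomness.
3. Score forecaster 1 by her bit average on $E_4$. Score the race nominee on $E_5$ and the market nominee on $E_6$ in the same way, if they exist. The highest average wins, with ties broken in that order.

Keeping one agent outside the nominations absorbs the unallocated probability. A similar device balances budgets in Faltings [2004].

Finally, with probability $\beta$ we replace the entire procedure by a *tie-breaking lottery*. It draws distinct $i$ and $j$ uniformly and compares their average scores $\bar s_i$ and $\bar s_j$ over all events. It selects $i$ with probability $(1+\bar s_i-\bar s_j)/2$, and $j$ otherwise.

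### 5.2 Guarantees

**Theorem 6.** *The market mechanism is strictly truthful and $(\epsilon,\delta)$-accurate. The number of events it requires is*

$$O\Big(\frac{\log n+\log^4(1/\delta)}{\epsilon^2}\Big).$$

**Theorem 7.** *The race mechanism is strictly strongly truthful and $(\epsilon,\delta)$-accurate. The number of events it requires is*

$$O\Big(\frac{\log^2(n/\delta)\,\log^2(1/\delta)}{\epsilon^2}\Big).$$

*Proof of Theorems 6 and 7.* The number of events required is $O(L+k^2\lambda^2)$, which gives both bounds.

*Incentives.* Condition on the blocks and roles, and consider each kind of forecaster.

- Forecaster 1 affects the result only through her bits on $E_4$, so Lemma 3 applies.
- A racer wins with probability $(1+3\beta)^{-1}\mathbb E\phi$. Here $\phi$ indicates that her experiment succeeds and that her bits on $E_5$ beat the other finalists. Fix the split, the partition, the $U_h$ and the market's random draw. Then $\phi$ reads her bits only on $A\cup E_5\cup\bigcup_{h:U_h\le1/2}B_h$, and it reads nothing else on those events. Raising her bits lowers her gap, shrinks her field, advances her clocks and raises her final score. So Lemma 3 applies again.
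- A member of $\mathcal S$ never wins, whatever she reports.
- For a trader, fix all reports and let $y\sim p$. Her share depends only on the outcomes in $E_1$. Whether her bits on $E_6$ would beat the other finalists depends only on the other blocks. Her winning probability is thus a product of two nonnegative factors. Truthful reporting maximizes the first by Section 3.2 and the second by Lemma 3.

Only the last case needs the rivals' reports to be fixed, and the race mechanism has no traders.

In the tie-breaking lottery, $i$ wins with probability $\bar s_i/n$ plus a term that she cannot affect. The quadratic score is strictly proper, so the truthful report is the unique maximizer overall.

*Accuracy.* Apply (1) twice with $z=x/2$, first to the choice of a block and then to the scores or bits on it. Except with probability $24ne^{-Lx^2/2}\le\beta$, all of $s_j(E_1),\sigma_j(E_2),\dots,\sigma_j(E_6)$ are within $x$ of $\mu_j$, for every $j$.

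Suppose there are at most $N$ contenders, as is always true in the race mechanism. Then $\mathcal H$ contains a leader except with probability $2\beta$, and Lemma 5 applies.

Suppose instead that there are more than $N$ contenders. Then $\mathcal S$ and $\mathcal Q$ each contain one except with probability $2e^{-\beta N}\le2\beta$, and Lemma 2 applies.

In either case, counting the tie-breaking lottery as a failure, the total failure probability is at most $11\beta=\delta$. Otherwise the finalists include forecaster 1 and a nominee with $\mu_i\ge\mu^*-42x$. The winner is within $2x$ of the best finalist, and so within $44x=\epsilon$ of the best forecaster. ∎

## 6 The Price of Strong Truthfulness

### 6.1 The Statistical Bound

Frongillo et al. [2021] prove that every mechanism needs $\Omega(\epsilon^{-2}\log n)$ events. We include a short proof because we need explicit constants.

**Lemma 8.** *If $\epsilon<1/200$, every $(\epsilon,1/4)$-accurate mechanism has $m\ge\lfloor\log_2n\rfloor/(200\epsilon)^2$.*

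*Proof.* Put $h=\min(m,\lfloor\log_2n\rfloor)$, $g=\lfloor m/h\rfloor$ and $\gamma=1/(20\sqrt g)$. Take $h$ disjoint groups of $g$ events. Each forecaster reports all zeros or all ones on each group, and all $2^h$ patterns occur. On any remaining events, all reports and $\theta$ equal $1/2$. On each group independently, let $\theta$ be constantly $1/2+\gamma$ or constantly $1/2-\gamma$, with equal probability.

By Pinsker's inequality, the two outcome laws of a group have total variation distance at most $\sqrt{17g\gamma^2/2}<1/5$. So the winner is on the wrong side in each group with probability at least $2/5$. It follows that she is wrong in more than $h/10$ groups with probability at least $1/3$.

Each wrong group costs $2\gamma g/m$ in accuracy, and $hg\ge m/2$. Hence $\epsilon\ge\gamma/10\ge\sqrt{h/m}/200$. This rules out $h=m$ and gives the claim. ∎

### 6.2 Correlation with Rivals Has No Value

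Strong truthfulness forces an additive structure on winning probabilities. Related characterizations of smooth mechanisms appear in Lambert et al. [2008] and Witkowski et al. [2023]. The following version needs neither smoothness nor strictness.

**Lemma 9.** *Fix a strongly truthful mechanism and a forecaster $i$. Let the pairs $(r_{it},\omega_t)$ be finitely supported and independent across $t$, with $\Pr(y_t=1\mid r_{it})=r_{it}\in(0,1)$. Then her winning probability is determined by the laws of the pairs $(r_{it},y_t)$ and the laws of the $\omega_t$.*

*Proof.* It suffices to change the joint law at a single event $t$. Condition on her reports for the other events. Those reports are truthful for the resulting conditional laws.

Let $\Omega$ be the support of $\omega_t$. The value of $y_t$ divides it into two nonempty parts. Let $\Psi(p)\in\mathbb R^\Omega$ list her winning probabilities, given $\omega_t$, when she reports $p$ on event $t$. By strong truthfulness, for every distribution $D$ on $\Omega$, the function $p\mapsto\langle\Psi(p),D\rangle$ is maximized at $p=D(y_t=1)$.

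Let $D_0$ and $D_1$ be uniform on the two parts, and put $D_p=(1-p)D_0+pD_1$. Fix $0<a<a'<1$ and a vector $v$ that sums to zero on each part. Scale $v$ so that $D_p\pm v$ are distributions for all $p\in[a,a']$.

For $p<p'$ in this interval, the vector $K=\Psi(p')-\Psi(p)$ satisfies $\langle K,D_p\pm v\rangle\le0\le\langle K,D_{p'}\rangle$. Hence

$$|\langle K,v\rangle|\le(p'-p)\langle K,D_1-D_0\rangle.$$

Sum this over a division of $[a,a']$ into $M$ equal steps. The right side telescopes, so

$$|\langle\Psi(a')-\Psi(a),v\rangle|\le\frac{a'-a}{M}\,\langle\Psi(a')-\Psi(a),D_1-D_0\rangle.$$

Letting $M\to\infty$ shows that $\Psi(a')-\Psi(a)$ is constant on each part.

Her winning probability is therefore a function of $(r_{it},y_t)$ plus a function of $\omega_t$. Its expectation depends only on the two marginal laws. ∎

### 6.3 The Lower Bound

**Theorem 10.** *If $n\ge400$ and $\epsilon\le1/40000$, every strongly truthful $(\epsilon,1/4)$-accurate mechanism has*

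$$m\ge\Big(\frac{\ln n}{20000\,\epsilon}\Big)^2.$$

The proof divides the forecasters into two camps and gives one camp a small advantage. Lemma 9 shows that the winning camp must respond to this advantage as sharply as the mechanism rewards individual skill. Only $m$ events carry evidence of the advantage, which limits the response.

*Proof.* *The instance.* Put $\ell=4000\epsilon\le1/10$ and $\alpha=2\ln n/\ell$. Independently, give each forecaster a uniform sign $z_j\in\{\pm1\}$ and a skill $u_j$ with density

$$f(u)=\frac{\alpha e^{-\alpha|u-3/4|}}{2(1-n^{-2})},\qquad|u-3/4|\le\ell.$$

For each event independently, draw a uniform outcome $y_t$ and an independent state $\xi_t$. The state equals $1$, $-1$ and $0$ with probabilities $\frac18+\Delta$, $\frac18-\Delta$ and $\frac34$, where $\Delta$ is near zero.

Forecaster $j$ receives a guess of $y_t$. It is correct if $\xi_t=z_j$ and wrong if $\xi_t=-z_j$. If $\xi_t=0$, it is correct with probability $\frac43(u_j-\frac18)$, independently of everything else. Overall it is correct with probability $u_j+z_j\Delta$. Her report puts probability $u_j$ on her guess.

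Let $I$ be the winner, and define

$$\Gamma=\frac d{d\Delta}\mathbb E[z_I]\Big|_{\Delta=0}.$$

Only the law of the states depends on $\Delta$. Differentiating that law and using $\mathbb E\xi_t^2=1/4$ gives

$$\Gamma=\mathbb E\Big[z_I\cdot8\sum_t\xi_t\Big]\le4\sqrt m.\tag{5}$$

*What truthfulness implies.* Fix $i$, together with the signs and skills of her rivals. Let $V^z(v,u,\Delta)$ be her winning probability when her sign is $z$, her guesses are generated with skill $v$, and her report puts probability $u$ on each guess. This is a polynomial in $(v,\Delta)$ with uniformly bounded degree and coefficients, which justifies differentiating under expectations below.

When $v=u-z\Delta$, her guesses are correct with probability $u$, so the hypotheses of Lemma 9 hold. Neither marginal law in that lemma depends on $z$. Thus

$$V^+(u-\Delta,u,\Delta)=V^-(u+\Delta,u,\Delta).\tag{6}$$

In particular, $G_i(u)=V^z(u,u,0)$ does not depend on $z$.

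Conditioning on her guesses and applying strong truthfulness gives $V^z(v,u,0)\le G_i(v)$, with equality at $u=v$. So $G_i$ is a maximum of uniformly Lipschitz functions and is itself Lipschitz. Wherever it is differentiable, $G_i'(u)=\partial_vV^z(u,u,0)$ for both signs.

Differentiating (6) at $\Delta=0$ now gives, for almost every $u$,

$$\tfrac12\,\partial_\Delta(V^+-V^-)(u,u,0)=\tfrac12(\partial_vV^++\partial_vV^-)(u,u,0)=G_i'(u).$$

Given the skills and the rivals' signs, forecaster $i$ contributes $\frac12(V^+-V^-)(u_i,u_i,\Delta)$ to $\mathbb E[z_I]$. Therefore $\Gamma=\sum_i\mathbb E\,G_i'(u_i)$.

From here on, $\Delta=0$. Integrate by parts, using $0\le G_i\le1$, $f(3/4-\ell)\le\alpha n^{-2}$ and $-f'=\alpha\,\mathrm{sgn}(u-3/4)f$. This yields

$$\Gamma\ge\alpha\big(2\Pr(u_I>3/4)-1-1/n\big).\tag{7}$$

*What accuracy implies.* Condition on the reports and outcomes, and apply the accuracy guarantee with $\theta=y$. With probability at least $3/4$, the winner's average score is within $\epsilon$ of the highest.

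Given the signs and skills, forecaster $j$'s scores are independent across events, with mean $1-u_j(1-u_j)$. By (1), except with probability $2/n$, every average score is within $\sqrt{\ln n/m}$ of its mean. By Lemma 8, this distance is at most $200\epsilon$.

Each skill exceeds $3/4+\ell/4$ with probability at least $n^{-1/2}/4$. So some skill does, except with probability $e^{-\sqrt n/4}$. That forecaster's mean score exceeds the mean score of anyone with skill at most $3/4$ by at least $\ell/8=500\epsilon$. This is more than $\epsilon+2\cdot200\epsilon$, so

$$\Pr(u_I>3/4)\ge\tfrac34-\tfrac2n-e^{-\sqrt n/4}.$$

For $n\ge400$, inequality (7) now gives $\Gamma\ge2\alpha/5=\ln n/(5000\epsilon)$. Comparing with (5) completes the proof. ∎

Theorems 6, 7 and 10 and Lemma 8 together determine both rates.

**Corollary 11.** *Fix $\delta\in(0,1/4]$, and let $n\ge400$ and $\epsilon\le1/40000$. The least number of events that admits an $(\epsilon,\delta)$-accurate mechanism is $\Theta(\epsilon^{-2}\log n)$ under truthfulness and $\Theta(\epsilon^{-2}\log^2n)$ under strong truthfulness. Both rates hold with or without strictness.*

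## 7 Conclusion

At any fixed confidence level, exact dominant-strategy truthfulness increases the number of events in a forecasting competition by only a constant factor. Truthfulness for forecasters who regard their rivals' reports as informative increases it by a factor of order $\log n$. The market maker accounts for the difference. He can correct each trader's position for the bets already placed, which requires her beliefs not to change with those bets.

Two questions remain. We have not determined the optimal dependence on $\delta$, since Theorem 6 has $\log^4(1/\delta)$ where the nonstrategic bound has $\log(1/\delta)$. Our bounds also count events rather than computation, and we have not shown that the market's optimal trades can be found in polynomial time.

## References

- Y. Chen and D. M. Pennock. A utility framework for bounded-loss market makers. *UAI*, 2007. Posted to arXiv in 2012.
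- B. Faltings. A budget-balanced, incentive-compatible scheme for social choice. *Agent-Mediated Electronic Commerce*, 2004.
- R. Frongillo, R. Gomez, A. Thilagar, and B. Waggoner. Efficient competitions and online learning with strategic forecasters. *EC*, 2021.
- A. V. Goldberg, J. D. Hartline, and A. Wright. Competitive auctions and digital goods. *SODA*, 2001.
- W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association*, 1963.
- J. Komiyama, N. A. Mehta, and A. Mortazavi. No-regret incentive-compatible online learning under exact truthfulness with non-myopic experts. Preprint, 2025.
- N. Lambert, J. Langford, J. Wortman, Y. Chen, D. Reeves, Y. Shoham, and D. M. Pennock. Self-financed wagering mechanisms for forecasting. *EC*, 2008.
- K. C. Lichtendahl and R. L. Winkler. Probability elicitation, scoring rules, and competition among forecasters. *Management Science*, 2007.
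- J. Witkowski, R. Freeman, J. W. Vaughan, D. M. Pennock, and A. Krause. Incentive-compatible forecasting competitions. *AAAI*, 2018. Extended version in *Management Science*, 2023.
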